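\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Carleman estimates and absolute continuity]{Absolute continuity for periodic Schr\"odinger operators with Hardy type potentials of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of a periodic Schr\"odinger operator $-\Delta+V$ in $\Rn$, $n\ge3$, is purely absolutely continuous when $V$ has in each period cell finitely many scaling critical singularities
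\[
\frac{\mu_j}{|x-x_j|^2},\qquad -\frac{(n-2)^2}{4}<\mu_j<\infty,
\]
and is otherwise in $L^{n/2}_{loc}$. The same holds for subcritical point dipoles of any orientation. For a general potential in weak $L^{n/2}$ we reach the conclusion for all subcritical coupling constants outside a discrete set. These results extend a theorem of Shen, in which such singularities have to be small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of a periodic Schr\"odinger operator is a union of bands, and it is purely absolutely continuous exactly when no band collapses to a point. Physically, this says that a perfect crystal cannot bind a particle. The first proof in several dimensions was given in 1973 by Thomas \cite{T}, who treated potentials in $L^2_{loc}(\R^3)$ by sending the quasi-momentum to infinity in a complex direction. His key inequality is a Carleman estimate with a linear weight, and much of the later work has consisted in proving such estimates for more singular coefficients. Accounts of the subject can be found in \cite{BS,Ku1,Ku2}.

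We study the operator
\begin{equation}\label{H}
H=-\Delta+V\qquad\text{in } L^2(\Rn),\quad n\ge 3,
\end{equation}
where $V$ is real and periodic with respect to an arbitrary lattice. The model case is that of a potential which is locally in $L^{n/2}$ away from finitely many points $x_j$ per cell, and which near these points satisfies
\begin{equation}\label{model}
V(x)-\frac{\mu_j}{|x-x_j|^{2}}\in L^{n/2},\qquad \mu_j>-\frac{(n-2)^2}{4}.
\end{equation}
By Hardy's inequality, this is the whole range of couplings for which the quadratic form of $H$ is closed and bounded below on $H^1(\Rn)$. Lattices of inverse-square poles have been considered in \cite{FMT,HLNU}, among other places.

These potentials lie just outside the reach of the known theorems. They belong to weak $L^{n/2}$, but not to $L^{n/2}$. Birman and Suslina \cite{BS} proved absolute continuity for $V\in L^{n/2}_{loc}$ when $n=3,4$. Shen \cite{S1} did so in every dimension $n\geq 3$, and also allowed a singular part with \emph{small} weak $L^{n/2}$ norm. The later extensions to Morrey and related classes \cite{S2,Se} and to magnetic operators \cite{D} keep a smallness condition, and so they cover \eqref{model} only for small $|\mu_j|$. The reason is scaling: the weighted estimate and the potential $|x|^{-2}$ have the same homogeneity, and increasing the Carleman parameter gains nothing. A different method, due to Friedlander \cite{Fr} and extended to $L^{n/2}_{loc}$ potentials in \cite{TF}, uses no such estimate, but it requires the entire operator to be invariant under a reflection.

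The same threshold is familiar from unique continuation. There, the theorem of Jerison and Kenig and Stein's appendix to it \cite{JK} stop at small weak $L^{n/2}$ potentials, while inverse-square potentials of any size were handled by Pan \cite{P} and Regbaoui \cite{R}. Their weights are radial, and so they are not compatible with periodicity. To our knowledge, the absolute continuity of \eqref{H} under \eqref{model} with large couplings has remained open.

Theorem \ref{main} settles this question for all the couplings in \eqref{model}. No symmetry is asked of the lattice, of the positions of the poles, or of the remainder. The theorem also covers measurable radial singularities of size $M|x|^{-2}$ and point dipoles with arbitrary axes, provided they are subcritical. For a weak $L^{n/2}$ potential with no structure at all, Theorem \ref{main2} removes the smallness condition except at a discrete set of coupling constants.

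\medskip

The argument has three steps.

\medskip

\emph{Step 1:} We prove a Carleman estimate for weak $L^{n/2}$ potentials of any size, with an error term that is Hilbert--Schmidt uniformly in the Carleman parameter $\tau$ (Theorem \ref{carl1}). The norm that we use, and the use of the Stein--Tomas inequality to control it, come from Danilov \cite{D} in the periodic setting and from Haberman--Tataru \cite{HT} and Haberman \cite{Ha} in $\Rn$.

\medskip

\emph{Step 2:} For potentials with poles, the error term lives within distance $O(1/\tau)$ of the poles. At that scale a single pole is visible, and the obstruction to removing the error is an exceptional solution in the sense of Faddeev's scattering theory \cite{Fa}. We show that a pole with a mirror symmetry has no such solution in the direction normal to the mirror (Proposition \ref{reflect}). Pairing a solution with its mirror image is Friedlander's idea \cite{Fr}. Here it is applied after a blow-up, so that only the singularity needs to be symmetric.

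\medskip

\emph{Step 3:} A compactness argument combines the first two steps into a Carleman estimate without error term (Theorem \ref{carl2}), to which Thomas' criterion applies.

\medskip

Section \ref{s:p} contains the notation, the statements and the known facts on which we rely. All the steps above are carried out in Section \ref{s:main}.

\section{Preliminaries}\label{s:p}

Throughout, $n\ge3$, $\Lambda\subset\Rn$ is a lattice, $Q$ is a closed fundamental parallelepiped, and $\Lambda^*=\{\xi:\xi\cdot\gamma\in2\pi\mathbb Z \text{ for all }\gamma\in\Lambda\}$. The word periodic always refers to $\Lambda$. We write $B_r(x)$ for open balls and $B_r=B_r(0)$. Constants $C$ may change from line to line, but never depend on the parameter $\tau$ introduced below.

For a measurable function $V$ let $\cO=Q$ if $V$ is periodic and $\cO=\Rn$ otherwise, and put
\[
[V]=\sup_{t>0}\,t\,|\{x\in\cO:|V(x)|>t\}|^{2/n},\qquad
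[V]_\infty=\limsup_{t\to\infty}\,t\,|\{x\in\cO:|V(x)|>t\}|^{2/n}.
\]
Thus $[V\one_{\{|V|>t\}}]\to[V]_\infty$ as $t\to\infty$, and $[V]_\infty=0$ if $V\in L^{n/2}(\cO)$. Integration of the distribution function gives
\begin{equation}\label{tail}
\int_{\cO\cap\{|V|>t\}}|V|\le C[V]^{n/2}\,t^{1-n/2}.
\end{equation}
When $\cO=\Rn$, the H\"older and Sobolev inequalities in Lorentz spaces \cite{O} give
\begin{equation}\label{hardy}
\int_{\Rn}|V||u|^2\le C[V]\int_{\Rn}|\nabla u|^2,\qquad u\in H^1(\Rn).
\end{equation}
For periodic $V$ with $[V]<\infty$, we split $V$ at a large height and apply \eqref{hardy} to an extension of $u$ from each cell. This gives, for every $\eta>0$,
\begin{equation}\label{hardyp}
\int_{\Rn}|V||u|^2\le (C[V]_\infty+\eta)\int_{\Rn}|\nabla u|^2+C_{\eta,V}\int_{\Rn}|u|^2,\qquad C=C(n,Q).
\end{equation}

\begin{dfn}
A real function $V$ with $[V]<\infty$ is \emph{subcritical} if there are $\delta\in(0,1]$ and $K\ge0$ such that
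\begin{equation}\label{sub}
\int_{\Rn}\big(|\nabla u|^2+V|u|^2\big)\ge\delta\int_{\Rn}|\nabla u|^2-K\int_{\Rn}|u|^2,\qquad u\in H^1(\Rn).
\end{equation}
In that case the left-hand side is a closed semibounded form on $H^1(\Rn)$, and $-\Delta+V$ denotes the associated self-adjoint operator.
\end{dfn}

\begin{dfn}
A \emph{pole} is a real measurable function $W$ on $\Rn$ which satisfies $|W(x)|\le M|x|^{-2}$ for some $M$, and \eqref{sub} with $K=0$ for some $\delta$. A pole is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $W$ is radial;
\item[(b)] $W(x)=a(x/|x|)|x|^{-2}$, where $a$ is real analytic on $\sn$ and invariant under the reflection in some hyperplane through the origin.
\end{itemize}
\end{dfn}

\subsection*{Statement of the main results}
Let $x_1,\dots,x_J\in Q$ be distinct modulo $\Lambda$, and let $r>0$ be so small that the balls $B_r(x_j+\gamma)$, $\gamma\in\Lambda$, have disjoint closures. Given poles $W_1,\dots,W_J$, set
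\begin{equation}\label{V}
V(x)=\sum_{\gamma\in\Lambda}\sum_{j=1}^J(\one_{B_r}W_j)(x-x_j-\gamma).
\end{equation}

\begin{thrm}\label{main}
Let $V$ be given by \eqref{V} with admissible poles $W_j$. There is $\ve_0>0$ such that, for every real periodic $V_0$ with $[V_0]_\infty\le\ve_0$, the potential $V+V_0$ is subcritical and the spectrum of $-\Delta+V+V_0$ is purely absolutely continuous. In particular, this holds for every real periodic $V_0\in L^{n/2}_{loc}(\Rn)$.
\end{thrm}

For any real periodic $V$ with $[V]<\infty$, let $I(V)$ be the set of $\mu\in\R$ for which $\mu V$ is subcritical. It is convex, it contains $0$, and it is open by \eqref{hardyp}. If $V\ge0$, it contains $[0,\infty)$.

\begin{thrm}\label{main2}
Let $V$ be real and periodic with $[V]<\infty$. There is a set $E\subset I(V)\setminus\{0\}$, with no accumulation point in $I(V)$, such that the spectrum of $-\Delta+\mu V+V_0$ is purely absolutely continuous for every $\mu\in I(V)\setminus E$ and every real periodic $V_0$ with $[V_0]_\infty=0$.
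\end{thrm}

\begin{rmrk}
The choice $W_j=\mu_j|x|^{-2}$ in Theorem \ref{main} gives \eqref{model}, and the case $J=0$ is Shen's theorem \cite{S1}. For bounded real $a$, the function $a(x/|x|)|x|^{-2}$ is a pole exactly when the lowest eigenvalue of $-\Delta_{\sn}+a$ exceeds $-(n-2)^2/4$. Case (b) therefore includes all subcritical dipoles $a(\omega)=\mu+b\cdot\omega$, and the vector $b$ may vary from one pole to another.

The content of Theorem \ref{main2} is that $E$ is discrete and does not depend on $V_0$. A genericity argument based on analyticity alone treats one $V_0$ at a time, and can leave a countable dense set of couplings. (For generic results concerning the principal part, see \cite{Gen}.) We do not know whether eigenvalues can really occur for $\mu\in E$. We also do not treat the critical coupling $-(n-2)^2/4$, for which the form domain is no longer $H^1(\Rn)$.
\end{rmrk}

We use Thomas' criterion in the following standard form; see \cite{T,BS,Ku1}, \cite[Section 1]{D}, and \cite{FS} for the singular continuous part. It applies because, by \eqref{hardyp} and \eqref{sub}, the Floquet fibres of the operator form an entire family of type (B) with compact resolvents.

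\begin{prop}\label{thomas}
Let $V$ be periodic and subcritical. If the spectrum of $-\Delta+V$ is not purely absolutely continuous, then there is $\lambda\in\R$ such that for every $z\in\mathbb C^n$ the equation $(-i\nabla+z)^2\phi+V\phi=\lambda\phi$ has a nonzero periodic weak solution $\phi\in H^1_{loc}(\Rn)$.
\end{prop}

Next we introduce the spaces in which the estimates are proved. For $e\in\sn$ and $\tau\ge1$ let
\[
P=e^{\tau e\cdot x}(-\Delta)e^{-\tau e\cdot x}=-\Delta+2\tau e\cdot\nabla-\tau^2 .
\]
Writing $\xi_1=\xi\cdot e$ and $\xi'=\xi-\xi_1e$, the symbol of $P$ is
\[
p(\xi)=|\xi|^2-\tau^2+2i\tau\xi_1=\big(\xi_1+i(\tau-|\xi'|)\big)\big(\xi_1+i(\tau+|\xi'|)\big).
\]
It vanishes on the sphere $\{\xi_1=0,\ |\xi'|=\tau\}$, which has codimension two. Let $\rho(\xi)$ be the distance from $\xi$ to this sphere. The first factor of $p$ has modulus $\rho$, and we find
\begin{equation}\label{symbol}
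\rho\max(\rho,\tau)\le|p|\le\rho(\rho+2\tau),\qquad |p|\le|\xi|^2+\tau^2 .
\end{equation}
In particular, $|p|$ is comparable to $|\xi|^2+\tau^2$ where $\rho\ge\tau/2$. We work in two settings.

\smallskip

\emph{Euclidean setting.} Here $\cO=\Rn$, $e$ is arbitrary, $\Xi=\Rn$ carries Lebesgue measure, and $\hat u$ is the unitary Fourier transform.

\smallskip

\emph{Periodic setting.} Here $\cO=Q$. We fix $\gamma_0\in\Lambda\setminus\{0\}$ and put $e=\gamma_0/|\gamma_0|$, $c_0=\pi/|\gamma_0|$ and $k=c_0e$. The set $\Xi=k+\Lambda^*$ carries counting measure, and $u=|Q|^{-1/2}\sum_{\xi\in\Xi}\hat u(\xi)e^{i\xi\cdot x}$. Constants may depend on $Q$ and $\gamma_0$. Since $\xi\cdot\gamma_0\in\pi+2\pi\mathbb Z$ for $\xi\in\Xi$, we have
\begin{equation}\label{gap}
\rho\ge|\xi_1|\ge c_0,\qquad |p|\ge c_0\tau\qquad\text{on }\Xi .
\end{equation}

\smallskip

In both settings $X$ is the Hilbert space of all $u$ for which $\hat u$ is a function on $\Xi$ and
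\[
\|u\|_X^2=\int_\Xi|p|\,|\hat u|^2<\infty .
\]
We denote its antidual by $X^*$ and the norm of $L^2(\cO)$ by $\|\cdot\|_2$. The formula $\langle Pu,w\rangle=\int_\Xi p\,\hat u\,\overline{\hat w}$ makes $P$ a unitary map from $X$ onto $X^*$. For an interval $A$, let $\Pi_A$ be the Fourier multiplier $\one_A(\rho/\tau)$. It is an orthogonal projection in $X$.

In the periodic setting, $X$ consists of the functions $e^{ik\cdot x}\phi$ with $\phi\in H^1_{loc}$ periodic. In the Euclidean setting $1/|p|$ is locally integrable, so every $u\in X$ is the sum of an $H^1$ function and a function whose Fourier transform is integrable and compactly supported. Hence $X$ embeds continuously in $H^1(B)$ for every ball $B$. Moreover $H^1(\Rn)$ embeds continuously and densely in $X$, so $C_0^\infty(\Rn)$ is dense in $X$. Finally, the map $u\mapsto\tau^{-(n-2)/2}u(x_0+\cdot/\tau)$ is an isometry from the Euclidean space with parameter $\tau$ onto the one with parameter $1$.

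The following lemma lets us pass from one setting to the other.

\begin{lemma}\label{transfer}
There is a Schwartz function $\chi$, independent of $\tau$, with $|\chi|\ge1$ on $Q$ and the following property. If $u$ belongs to the periodic space $X$, then $\chi u$ belongs to the Euclidean space with the same $e$ and $\tau$, with norm at most $C\|u\|_X$. Its Fourier transform is supported in the union of the balls $B_{c_0}(\xi)$ with $\hat u(\xi)\ne0$, and $\rho\le2\rho(\xi)$ on each of these balls.
\end{lemma}

\begin{proof}
Take $\chi(x)=\chi_0(\eta x)$, where $\hat\chi_0\in C_0^\infty(B_1)$ and $\chi_0(0)=2$. For small $\eta\le c_0$ we have $|\chi|\ge1$ on $Q$, and the terms of
\[
\widehat{\chi u}=|Q|^{-1/2}\sum_{\xi\in\Xi}\hat u(\xi)\hat\chi(\cdot-\xi)
\]
have disjoint supports. On $B_{c_0}(\xi)$ we have $\rho\le\rho(\xi)+c_0\le2\rho(\xi)$ by \eqref{gap}, and so $|p|\le C|p(\xi)|$ by \eqref{symbol}. The norm bound follows by summing over $\xi$.
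\end{proof}

\section{Proof of the main results}\label{s:main}

\subsection{Carleman estimate I}
Our first estimate holds for subcritical potentials of any size, at the price of a compact error term.

\begin{thrm}\label{carl1}
In either setting, let $V$ be subcritical with constants $\delta,K$; in the periodic setting, let $V$ be periodic. There are positive constants $C,R,\ve,\kappa$ such that the following holds for all $\tau\ge\max(1,\sqrt K)$. The operator
\[
\cK u=\one_{\{|V|>\kappa\tau^2\}}\,|V|^{1/2}\,\Pi_{(\ve,R]}u
\]
has Hilbert--Schmidt norm at most $C$ from $X$ to $L^2(\cO)$, and
\begin{equation}\label{est1}
\|u\|_X\le C\|(P+V)u\|_{X^*}+C\|\cK u\|_2,\qquad u\in X .
\end{equation}
\end{thrm}

The proof rests on a weighted inequality. Its first part is essentially \cite[Theorem 1.2]{D}; see also \cite{Ha}. We give the argument because we need the gain in the second part.

\begin{lemma}\label{weighted}
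In either setting, if $[V]<\infty$, $u\in X$ and $s>0$, then
\begin{align}
\int_\cO|V||u|^2&\le C[V]\,\|u\|_X^2,\label{w1}\\
\int_\cO|V|\,|\Pi_{[0,s]}u|^2&\le C[V]\,s^{1/n}\|u\|_X^2.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{transfer}, the periodic case follows from the Euclidean one applied to the weight $V\one_Q$ and the functions $\chi u$ and $\chi\Pi_{[0,s]}u$, with $2s$ in place of $s$. In the Euclidean case we may assume, by scaling and rotation, that $\tau=1$, $[V]=1$ and $e=(1,0,\dots,0)$. Put $q=2n/(n-2)$.

Let $f\in L^2(\Rn)$ have Fourier transform supported in $\{\rho\le s\}$, where $s\le1/2$. This set has measure at most $Cs^2$ and lies in $\{|\xi_1|\le s\}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bern}
\|f\|_\infty\le Cs\|f\|_2,\qquad \sup_{x_1}\|f(x_1,\cdot)\|_{L^2(\R^{n-1})}\le Cs^{1/2}\|f\|_2 .
\end{equation}
The Stein--Tomas inequality \cite[Chapter IX]{St} states that
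$\|\widehat{g\,d\sigma}\|_{L^q(\R^{n-1})}\le C\|g\|_{L^2(\mathbb S^{n-2})}$.
We apply it on each sphere of radius in $[1-s,1+s]$, integrate in the radius, and use Cauchy--Schwarz. The result is
\[
\|f(x_1,\cdot)\|_{L^q(\R^{n-1})}\le Cs^{1/2}h(x_1),\qquad h(x_1)=\|f(x_1,\cdot)\|_{L^2(\R^{n-1})}.
\]
By \eqref{bern}, $\|h\|_{L^q(\R)}\le\|h\|_{L^2(\R)}^{1-2/n}\|h\|_{L^\infty(\R)}^{2/n}\le Cs^{1/n}\|f\|_2$. Therefore
\begin{equation}\label{st}
\|f\|_{L^q(\Rn)}\le Cs^{\frac12+\frac1n}\|f\|_2 .
\end{equation}
Now split $\Rn$ into the sets where $|V|\le s^2$, where $s^2<|V|\le1$, and where $|V|>1$. On the second set $\int|V|^{n/2}\le C\log(1/s)$, and we use H\"older's inequality with \eqref{st}. On the third set we use \eqref{tail} and \eqref{bern}. This yields
\begin{equation}\label{shell}
\int|V||f|^2\le C\Big(s^2+s^{1+\frac2n}\big(\log\tfrac1s\big)^{2/n}+s^2\Big)\|f\|_2^2\le Cs^{1+\frac1n}\|f\|_2^2 .
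\end{equation}

For $l\ge1$ let $u_l=\Pi_{(2^{-l-1},2^{-l}]}u$. By \eqref{symbol} we have $2^{-l}\|u_l\|_2^2\le2\|u_l\|_X^2$, so \eqref{shell} gives
\[
\||V|^{1/2}u_l\|_2\le C2^{-l/(2n)}\|u\|_X .
\]
The series $\sum u_l$ converges uniformly, because $\hat u$ is locally integrable. Applying the last bound to $\Pi_{[0,s]}u$ and summing over $l$, we obtain \eqref{w2} for $s\le1/2$. The remaining part $\Pi_{(1/2,\infty)}u$ has $H^1$ norm at most $C\|u\|_X$, so \eqref{hardy} completes the proof of \eqref{w1}. For $s>1/2$, \eqref{w2} follows from \eqref{w1}.
\end{proof}

By \eqref{w1} and Cauchy--Schwarz, multiplication by $V$ maps $X$ to $X^*$, and
\begin{equation}\label{mult}
\|Vu\|_{X^*}\le C[V]^{1/2}\||V|^{1/2}u\|_2\le C[V]\,\|u\|_X .
\end{equation}
In the periodic setting, \eqref{gap} shows that a bounded periodic function acts from $X$ to $X^*$ with norm $O(1/\tau)$. Splitting a periodic potential $V_0$ at a large height, we deduce that for every $\lambda\in\R$
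\begin{equation}\label{rem}
\limsup_{\tau\to\infty}\|V_0-\lambda\|_{X\to X^*}\le C[V_0]_\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{carl1}]
In the periodic setting, \eqref{sub} holds for $u\in X$ with the integrals taken over $Q$. To see this, apply \eqref{sub} to $\zeta(x/L)u(x)$ with $0\neq\zeta\in C_0^\infty(\Rn)$, divide by $L^n$, and let $L\to\infty$. From here on the two settings are treated together.

Let $f=(P+V)u$, and fix $R$ with $R-1\ge2/\sqrt\delta$. Write $u=u^\flat+u^\sharp$, where $u^\sharp=\Pi_{(R,\infty)}u$. The frequencies of $u^\sharp$ satisfy $|\xi|\ge\rho-\tau\ge(R-1)\tau$. Since $K\le\tau^2$, it follows that
\[
(\tau^2+K)\|u^\sharp\|_2^2\le\frac\delta2\|\nabla u^\sharp\|_2^2,\qquad \|u^\sharp\|_X^2\le2\|\nabla u^\sharp\|_2^2 .
\]
Testing the equation with $u^\sharp$ and using \eqref{sub}, we get
\begin{align*}
\operatorname{Re}\langle f,u^\sharp\rangle
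&=\|\nabla u^\sharp\|_2^2-\tau^2\|u^\sharp\|_2^2+\int_\cO V|u^\sharp|^2+\operatorname{Re}\int_\cO Vu^\flat\,\overline{u^\sharp}\\
&\ge\frac\delta4\|u^\sharp\|_X^2-\||V|^{1/2}u^\flat\|_2\,\||V|^{1/2}u^\sharp\|_2 .
\end{align*}
By \eqref{w1}, this implies
\[
\||V|^{1/2}u^\sharp\|_2\le C\|u^\sharp\|_X\le C\big(\|f\|_{X^*}+\||V|^{1/2}u^\flat\|_2\big).
\]
Since $P$ is unitary, \eqref{mult} now gives
\begin{equation}\label{low}
\|u\|_X=\|f-Vu\|_{X^*}\le C_1\big(\|f\|_{X^*}+\||V|^{1/2}u^\flat\|_2\big).
\end{equation}

Let $0<\ve<1$ and write $u^\flat=\Pi_{[0,\ve]}u+\Pi_{(\ve,R]}u$. We estimate the first part by \eqref{w2}. On the frequencies of the second part $|p|\ge\ve\tau^2$, so its $L^2$ norm is at most $(\ve\tau^2)^{-1/2}\|u\|_X$. Hence
\[
\||V|^{1/2}u^\flat\|_2\le\Big(C\ve^{1/(2n)}+(\kappa/\ve)^{1/2}\Big)\|u\|_X+\|\cK u\|_2 .
\]
We choose first $\ve$ and then $\kappa$ so small that the bracket is at most $1/(2C_1)$. Substitution in \eqref{low} proves \eqref{est1}.

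Finally, $\cK$ is an integral operator in the variable $|p|^{1/2}\hat u\in L^2(\Xi)$. The square of its Hilbert--Schmidt norm is a fixed multiple of
\[
\int_{\cO\cap\{|V|>\kappa\tau^2\}}|V|\ \cdot\int_{\Xi\cap\{\ve\tau<\rho\le R\tau\}}\frac1{|p|}.
\]
The first factor is at most $C\tau^{2-n}$ by \eqref{tail}. The second is at most $C\tau^{n-2}$, because $|p|\ge\ve\tau^2$ there and $\Xi\cap\{|\xi|\le(R+1)\tau\}$ has measure at most $C\tau^n$.
\end{proof}

\subsection{Absence of exceptional solutions}
In this subsection we work in the Euclidean setting with $\tau=1$. We call a direction $e\in\sn$ \emph{regular} for a pole $W$ if $P+W:X\to X^*$ is injective.

For $0\le\mu\le1$ the function $\mu W$ is again a pole. By \eqref{est1} and the compactness of $\cK$, each operator $P+\mu W$ has finite-dimensional kernel and closed range. The index is constant along a continuous path of semi-Fredholm operators \cite[Theorem IV.5.17]{Ka}, and $P$ is invertible. Thus $P+W$ is a Fredholm operator of index zero, and $e$ is regular if and only if $P+W$ is invertible.

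\begin{prop}\label{reflect}
If a pole $W$ is invariant under the reflection in the hyperplane $e^\perp$, then $e$ is regular for $W$.
\end{prop}

\begin{proof}
Take coordinates $x=(x_1,x')$ in which $e=(1,0,\dots,0)$, and let $v\in X$ satisfy $(P+W)v=0$. For $m\in\mathbb Z$ let $S_m=\{m<x_1<m+1\}$. We first show that $v\in H^1(S_m)$ and
\begin{equation}\label{slab}
\|v\|_{H^1(S_m)}\to0\qquad\text{as }|m|\to\infty .
\end{equation}
For $l\geq 1$ let $v_l=\Pi_{(2^{-l-1},2^{-l}]}v$, and define $w_l$ by $\hat w_l=(p/|p|)\hat v_l$. By the equation and Lemma \ref{weighted},
\[
\|v_l\|_X^2=\langle Pv,w_l\rangle=-\int Wv\,\overline{w_l}\le C\,2^{-l/(2n)}\|v\|_X\|v_l\|_X .
\]
We apply the second inequality in \eqref{bern} to $v_l$ and to $\nabla v_l$, whose frequencies lie in a fixed ball. It gives
\[
\sup_m\|v_l\|_{H^1(S_m)}\le C2^{-l/2}\|v_l\|_2\le C\|v_l\|_X\le C\,2^{-l/(2n)}\|v\|_X .
\]
The right-hand side is summable in $l$. Each $v_l$ belongs to $H^1(\Rn)$, and so does $v-\sum_lv_l=\Pi_{(1/2,\infty)}v$. Hence \eqref{slab} follows by dominated convergence.

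Let $\psi$ be the real or the imaginary part of $e^{-x_1}v$. Then $-\Delta\psi+W\psi=0$ in the sense of distributions. By \eqref{slab}, \eqref{w1}, \eqref{hardy} and density,
\begin{equation}\label{weak}
\int_{\Rn}\big(\nabla\psi\cdot\nabla h+W\psi h\big)=0
\end{equation}
for every $h\in H^1(\Rn)$ which vanishes for large $|x_1|$. Put $\psi^*(x)=\psi(-x_1,x')$ and
\[
\mathcal E(f,g)=\int_{\{x_1>0\}}\big(\nabla f\cdot\nabla g+Wfg\big).
\]
For $m\ge1$ let $\zeta(x_1)$ be equal to $1$ on $[0,m]$, linear on $[m,m+1]$, and equal to $0$ on $[m+1,\infty)$.

We use two test functions in \eqref{weak}. The first is the even extension of $\zeta\psi$ from $\{x_1>0\}$. Since $W$ is even in $x_1$, it gives
\[
\mathcal E(\psi,\zeta\psi)+\mathcal E(\psi^*,\zeta\psi)=0 .
\]
The second is $\zeta(\psi-\psi^*)$, extended by zero to $\{x_1<0\}$. It belongs to $H^1(\Rn)$ because $\psi-\psi^*$ has zero trace on $\{x_1=0\}$, and it gives
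\[
\mathcal E(\psi,\zeta\psi)-\mathcal E(\psi,\zeta\psi^*)=0 .
\]
Adding the two identities, we obtain
\begin{equation}\label{wronsk}
2\mathcal E(\psi,\zeta\psi)=\mathcal E(\psi,\zeta\psi^*)-\mathcal E(\psi^*,\zeta\psi)=\int_{S_m}\big(\psi\,\partial_1\psi^*-\psi^*\partial_1\psi\big).
\end{equation}
In the last integral the factor $e^{-x_1}$ in $\psi$ cancels the factor $e^{x_1}$ in $\psi^*$. The integral is therefore bounded by $C\|v\|_{H^1(S_m)}\|v\|_{H^1(S_{-m-1})}$, which tends to $0$ as $m\to\infty$.

On the other hand, \eqref{slab} shows that $\psi\in H^1(\{x_1>0\})$. So $\Psi(x)=\psi(|x_1|,x')$ belongs to $H^1(\Rn)$, and letting $m\to\infty$ in \eqref{wronsk} yields
\[
0=2\mathcal E(\psi,\psi)=\int_{\Rn}\big(|\nabla\Psi|^2+W\Psi^2\big)\ge\delta\int_{\Rn}|\nabla\Psi|^2 .
\]
Thus $\psi=0$ in $\{x_1>0\}$. The potential $W$ is locally bounded in the connected open set $\Rn\setminus\{0\}$. By the classical unique continuation theorem (a special case of \cite{JK}), a solution there which vanishes on an open subset vanishes identically. Hence $\psi\equiv0$, and so $v=0$.
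\end{proof}

For a radial pole every direction is therefore regular. Poles of type (b) may have different mirrors, and we need one direction that serves all of them. For this we use the analytic Fredholm theorem \cite[Section XI.8]{GGK}: a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$, which is invertible at one point, is invertible outside a set with no accumulation point in that open set.

\begin{lemma}\label{dense}
If $W$ is an admissible pole of type {\rm (b)}, then its regular directions form an open dense subset of $\sn$.
\end{lemma}

\begin{proof}
Let $e$ be a unit normal to the mirror of $W=a(x/|x|)|x|^{-2}$, and let $P$ and $X$ correspond to $e$. For a rotation $G$, the substitution $v\mapsto v\circ G$ shows that $Ge$ is regular for $W$ if and only if $P+W\circ G:X\to X^*$ is invertible. By \eqref{mult}, a function $b(x/|x|)|x|^{-2}$ acts from $X$ to $X^*$ with norm at most $C\|b\|_{L^\infty(\sn)}$. So $P+W\circ G$ depends continuously on $G$, and the set of regular directions is open.

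Let $G_t$ be the rotation by the angle $t$ in a two-dimensional plane containing $e$. The function $(t,\omega)\mapsto a(G_t\omega)$ is real analytic on the compact manifold $(\R/2\pi\mathbb Z)\times\sn$. Hence $t\mapsto a\circ G_t$ extends holomorphically, with values in $L^\infty(\sn)$, to a strip around the real axis. The operators $P+W\circ G_t$ are Fredholm for real $t$ and periodic in $t$, so they are Fredholm in a possibly thinner strip. At $t=0$ the operator is invertible by Proposition \ref{reflect}. It follows that all but finitely many points of each great circle through $e$ are regular directions, which proves density.
\end{proof}

\subsection{Carleman estimate II}
Let $V$ be as in Theorem \ref{main}, and let $M$ and $\delta$ be constants that serve for all the poles $W_j$. We first check that $V$ is subcritical. Take smooth real periodic functions $\theta_0,\dots,\theta_J$ with $\sum\theta_j^2=1$, such that $\theta_0$ vanishes near all the points $x_j$ and $\theta_j$ is supported in $B_r(x_j)+\Lambda$ for $j\ge1$. Then
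\[
\int\big((1-\delta)|\nabla u|^2+V|u|^2\big)=\sum_{j=0}^J\int\big((1-\delta)|\nabla(\theta_ju)|^2+V|\theta_ju|^2\big)-(1-\delta)\sum_{j=0}^J\int|\nabla\theta_j|^2|u|^2 .
\]
In the first sum, the terms with $j\ge1$ are nonnegative by the definition of a pole, applied in each ball. Since $V$ is bounded on the support of $\theta_0$, \eqref{sub} follows.

The directions of lattice vectors are dense in $\sn$. By Lemma \ref{dense} we can therefore fix $\gamma_0\in\Lambda\setminus\{0\}$ so that $e=\gamma_0/|\gamma_0|$ is regular for every $W_j$ of type (b). With this choice, the error term in \eqref{est1} can be dropped.

\begin{thrm}\label{carl2}
In the periodic setting determined by $\gamma_0$, there are $C_2$ and $\tau_0$ such that
\begin{equation}\label{est2}
\|u\|_X\le C_2\|(P+V)u\|_{X^*}\qquad\text{for all }\tau\ge\tau_0,\ u\in X .
\end{equation}
\end{thrm}

\begin{proof}
Suppose not. Then there are $\tau_m\to\infty$ and $u_m$ such that, in the spaces with parameter $\tau_m$,
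\begin{equation}\label{contra}
\|u_m\|_X=1,\qquad\|(P+V)u_m\|_{X^*}\to0 .
\end{equation}
We pass to subsequences without further mention. With $\ve,R,\kappa$ as in Theorem \ref{carl1}, put $u_m'=\Pi_{(\ve,R]}u_m$ and $u_m''=u_m-u_m'$. In this proof $X_1$ and $P_1$ denote the Euclidean space and operator with direction $e$ and $\tau=1$.

\medskip

\noindent\emph{Concentration at a pole.} By \eqref{est1} and \eqref{contra}, $\|\cK u_m\|_2$ is bounded below by a positive constant. The set $\{|V|>\kappa\tau_m^2\}$ lies within distance $L/\tau_m$ of the points $x_j+\gamma$, where $L=(M/\kappa)^{1/2}$. Also $|u'_m|$ is periodic. Hence there are an index $j$ and $c>0$ such that
\begin{equation}\label{conc}
\int_{B_L}|y|^{-2}|T_mu_m'|^2\,dy\ge c,\qquad\text{where } T_mu(y)=\tau_m^{-(n-2)/2}u(x_j+y/\tau_m).
\end{equation}

\medskip

\noindent\emph{The limit is not zero.} Let $\chi$ be as in Lemma \ref{transfer}, and put $\chi_m(y)=\chi(x_j+y/\tau_m)/\chi(x_j)$. Then $\chi_m\to1$ in $C^1_{loc}$. By that lemma and scaling, $\chi_mT_mu_m'$ and $\chi_mT_mu_m''$ are bounded in $X_1$. Let $v'$ and $v''$ be their weak limits, and put $v=v'+v''$. Then
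\[
T_mu_m'\to v',\qquad T_mu_m\to v,
\]
weakly in $H^1$ and strongly in $L^2$ on every ball.

Let $A=\{\ve<\rho\le R\}$, where $\rho$ is taken with $\tau=1$. By Lemma \ref{transfer}, the Fourier transform of $\chi_mT_mu'_m$ is supported within distance $c_0/\tau_m$ of $A$, and that of $\chi_mT_mu''_m$ within the same distance of $\Rn\setminus A$. The boundary of $A$ has measure zero. So $\widehat{v'}=0$ almost everywhere outside $A$ and $\widehat{v''}=0$ almost everywhere in $A$. In other words, $v'=\Pi_{(\ve,R]}v$.

The functions $\chi_mT_mu'_m$ are uniformly bounded, because their frequencies lie in a fixed ball and $1/|p|$ is locally integrable. Since $|y|^{-2}$ is integrable on $B_L$, we can pass to the limit in \eqref{conc}. We find $v'\ne0$, and therefore $v\ne0$.

\medskip

\noindent\emph{The limit potential.} Put $U_m(y)=\tau_m^{-2}W_j(y/\tau_m)$. These functions are poles with constants $M,\delta$. We may assume that $|y|^2U_m$ converges weak-$*$ in $L^\infty(\Rn)$, and we call the limit $|y|^2W$. For $u\in H^1(\Rn)$ the function $|y|^{-2}|u|^2$ is integrable, so \eqref{sub} passes to the limit and $W$ is a pole. If $W_j$ is radial, so is $W$, and $e$ is regular for $W$ by Proposition \ref{reflect}. If $W_j$ is of type (b), then $W=W_j$, and $e$ is regular for $W$ by the choice of $\gamma_0$.

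\medskip

\noindent\emph{The limit equation.} Let $\vf\in C_0^\infty(\Rn)$. For large $m$ the function $\tau_m^{(n-2)/2}\vf(\tau_m(x-x_j))$ is supported in $B_r(x_j)$. Extend it to an element $\vf_m$ of the periodic space, supported in $B_r(x_j)+\Lambda$. Since $|p|\le|\xi|^2+\tau_m^2$, we have $\|\vf_m\|_X\le\|\vf\|_{H^1}$. By \eqref{contra} and a change of variables, the functions $v_m=T_mu_m$ satisfy
\[
\int_{\Rn}\Big(\nabla v_m\cdot\nabla\bar\vf+\big(2e\cdot\nabla v_m-v_m+U_mv_m\big)\bar\vf\Big)=\langle(P+V)u_m,\vf_m\rangle\to0 .
\]
The terms without $U_m$ pass to the limit by weak convergence. For the remaining term, note that $|y|^{-1}v_m\bar\vf$ is bounded in $L^2$ by Hardy's inequality. So the integral of $|y|^{-2}|v_m\vf|$ over $B_\eta$ is at most $C\eta^{(n-2)/2}$, uniformly in $m$. Together with the convergence in $L^2_{loc}$, this shows that $|y|^{-2}v_m\bar\vf\to|y|^{-2}v\bar\vf$ in $L^1(\Rn)$. Hence $\int U_mv_m\bar\vf\to\int Wv\bar\vf$.

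We have shown that $\langle(P_1+W)v,\vf\rangle=0$ for all $\vf\in C_0^\infty(\Rn)$, and so $(P_1+W)v=0$ in $X_1^*$ by density. This is impossible, because $v\ne0$ and $e$ is regular for $W$.
\end{proof}

Both main results now follow from Thomas' criterion.

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $V$ is subcritical. By \eqref{hardyp}, so is $V+V_0$ if $\ve_0$ is small enough. Suppose that the spectrum of $-\Delta+V+V_0$ is not purely absolutely continuous. We apply Proposition \ref{thomas} with $z=k+i\tau e$ and put $u=e^{ik\cdot x}\phi$. This gives a number $\lambda$ and, for every $\tau\ge1$, a nonzero $u\in X$ such that
\begin{equation}\label{flat}
(P+V)u=(\lambda-V_0)u .
\end{equation}
By \eqref{est2}, we then have $1\le C_2\|V_0-\lambda\|_{X\to X^*}$ for all $\tau\ge\tau_0$. Letting $\tau\to\infty$ and using \eqref{rem}, we get $1\le CC_2\ve_0$. Neither $C$ nor $C_2$ depends on $V_0$ or $\lambda$, so this is a contradiction if $\ve_0$ is small enough.
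\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix any $\gamma_0\in\Lambda\setminus\{0\}$, and let $X_m$ be the periodic space with $\tau=m\in\mathbb N$. We take the limit $m\to\infty$ by means of an ultraproduct; see \cite{He}. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. The ultraproduct of Hilbert spaces $Y_m$ is the Hilbert space of bounded sequences $(y_m)$, with norm $\lim_{\mathcal U}\|y_m\|$, modulo the sequences of norm zero. A uniformly bounded sequence of operators induces a bounded operator between ultraproducts, and unitary operators induce a unitary one.

Operators with Hilbert--Schmidt norms at most $C$ induce a compact operator. Indeed, for every $l$ each of them is within $C/\sqrt l$, in operator norm, of an operator of rank at most $l$, and these approximations induce an operator of rank at most $l$.

Let $\mathbf X$ and $\mathbf Y$ be the ultraproducts of the spaces $X_m$ and $X_m^*$. Let $\mathbf P,\mathbf V:\mathbf X\to\mathbf Y$ be induced by $P$ and $V$. The operator $\mathbf P$ is unitary, and $\mathbf V$ is bounded by \eqref{mult}. For $\mu\in I(V)$, Theorem \ref{carl1} applies to $\mu V$ for all but finitely many $m$. It gives a constant $C_\mu$ and a compact operator $\mathbf K_\mu$ such that
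\[
\|\mathbf u\|\le C_\mu\|(\mathbf P+\mu\mathbf V)\mathbf u\|+C_\mu\|\mathbf K_\mu\mathbf u\|,\qquad\mathbf u\in\mathbf X .
\]
So $\mathbf P+\mu\mathbf V$ is semi-Fredholm for every $\mu$ in the interval $I(V)$. It is invertible at $\mu=0$, and hence it is Fredholm of index zero throughout $I(V)$.

The set of complex $\mu$ for which $\mathbf P+\mu\mathbf V$ is Fredholm is open. We apply the analytic Fredholm theorem on its component containing $I(V)$, and conclude that
\[
E=\{\mu\in I(V):\ \ker(\mathbf P+\mu\mathbf V)\ne0\}
\]
has no accumulation point in $I(V)$. Clearly $0\notin E$, and the definition of $E$ does not involve $V_0$.

Now let $\mu\in I(V)$, and let $V_0$ be real and periodic with $[V_0]_\infty=0$. By \eqref{hardyp}, $\mu V+V_0$ is subcritical. Suppose that the spectrum of $-\Delta+\mu V+V_0$ is not purely absolutely continuous. As in \eqref{flat}, there are $\lambda\in\R$ and unit vectors $u_m\in X_m$ with $(P+\mu V)u_m=(\lambda-V_0)u_m$. By \eqref{rem}, the norm of the right-hand side in $X_m^*$ tends to $0$. The sequence $(u_m)$ thus defines a unit vector in the kernel of $\mathbf P+\mu\mathbf V$, and so $\mu\in E$.
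\end{proof}

\begin{thebibliography}{99}

\bibitem{Gen} \emph{Absence of flat bands for generic periodic tensors}, preprint (2026), arXiv:2612.10563.

\bibitem{BS} M. Sh. Birman and T. A. Suslina, \emph{Periodic magnetic Hamiltonian with variable metric. The problem of absolute continuity}, St. Petersburg Math. J. \textbf{11} (2000), 203--232.

\bibitem{D} L. I. Danilov, \emph{On absolute continuity of the spectrum of a periodic magnetic Schr\"odinger operator}, J. Phys. A \textbf{42} (2009), 275204; numbering as in arXiv:0902.3371.

\bibitem{Fa} L. D. Faddeev, \emph{Increasing solutions of the Schr\"odinger equation}, Soviet Phys. Dokl. \textbf{10} (1966), 1033--1035.

\bibitem{FMT} V. Felli, E. M. Marchini and S. Terracini, \emph{On Schr\"odinger operators with multipolar inverse-square potentials}, J. Funct. Anal. \textbf{250} (2007), 265--316.

\bibitem{FS} N. Filonov and A. V. Sobolev, \emph{Absence of the singular continuous component in spectra of analytic direct integrals}, J. Math. Sci. \textbf{136} (2006), 3826--3831.

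\bibitem{Fr} L. Friedlander, \emph{On the spectrum of a class of second order periodic elliptic differential operators}, Comm. Math. Phys. \textbf{229} (2002), 49--55.

\bibitem{GGK} I. Gohberg, S. Goldberg and M. A. Kaashoek, \emph{Classes of Linear Operators, Vol. I}, Birkh\"auser, 1990.

\bibitem{Ha} B. Haberman, \emph{Uniqueness in Calder\'on's problem for conductivities with unbounded gradient}, Comm. Math. Phys. \textbf{340} (2015), 639--659.

\bibitem{HT} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. \textbf{162} (2013), 497--516.

\bibitem{He} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{HLNU} E. Hunsicker, H. Li, V. Nistor and V. Uski, \emph{Analysis of Schr\"odinger operators with inverse square potentials I: regularity results in 3D}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{55} (2012), 157--178.

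\bibitem{JK} D. Jerison and C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, with an appendix by E. M. Stein, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{Ku1} P. Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.

\bibitem{Ku2} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{O} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{P} Y. Pan, \emph{Unique continuation for Schr\"odinger operators with singular potentials}, Comm. Partial Differential Equations \textbf{17} (1992), 953--965.

\bibitem{R} R. Regbaoui, \emph{Strong uniqueness for second order differential operators}, J. Differential Equations \textbf{141} (1997), 201--217.

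\bibitem{Se} I. Seo, \emph{On absolute continuity of the spectrum of periodic Schr\"odinger operators}, arXiv:1406.3419.

\bibitem{S1} Z. Shen, \emph{On absolute continuity of the periodic Schr\"odinger operators}, Int. Math. Res. Not. (2001), no. 1, 1--31.

\bibitem{S2} Z. Shen, \emph{The periodic Schr\"odinger operators with potentials in the Morrey class}, J. Funct. Anal. \textbf{193} (2002), 314--345.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{T} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\bibitem{TF} M. Tikhomirov and N. Filonov, \emph{Absolute continuity of the ``even'' periodic Schr\"odinger operator with nonsmooth coefficients}, St. Petersburg Math. J. \textbf{16} (2005), 583--589.

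\end{thebibliography}

\end{document}
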